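# Short proofs of Janson's limit theorems for edge exchangeable random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson proved that the edge exchangeable random graph with power-law weights converges almost surely to a non-integrable graphon. We give a short proof using one expectation, one variance bound and monotonicity. We also give short proofs of his power law for the degrees and of his "chameleon" theorem. The last argument shows in addition that every graph limit is the almost sure limit of an edge exchangeable graph, which answers a question in his paper.

## 1. Statements and previous work

### The model

Let $(\mu_{ij})_{i,j\ge1}$ be a symmetric nonnegative matrix with zero diagonal and $0<\sum\mu_{ij}<\infty$. Copies of the pairs $ij$ arrive according to independent Poisson processes of rates $\mu_{ij}$. Let $G(t)$ be the simple graph formed by the pairs that have arrived by time $t$, with their endpoints as vertices. This graph is finite, increases with $t$, and contains the edges $ij$ independently with probabilities $1-e^{-t\mu_{ij}}$.

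If $\tau_m$ is the time of the $m$th arrival, then $G_m:=G(\tau_m)$ is the simple graph formed by $m$ i.i.d. edges, in the model of Crane and Dempsey [3]. The processes $G_m$ and $G(t)$ run through the same graphs, and $\tau_m\to\infty$. This remains true if loops are also drawn and then discarded.

We write $v(G)$ for the number of vertices of $G$, and $v_{\ge k}(G)$ for the number of vertices of degree at least $k$.

### Graphons on $(0,\infty)$

Let $W:(0,\infty)^2\to[0,1]$ be symmetric and measurable. Take a unit-rate Poisson process on $(0,\infty)^2$, and call the two coordinates of a point its *birth time* and its *type*. Join distinct points of types $x,y$ independently with probability $W(x,y)$. Let $S_r(W)$ be the unlabelled graph induced by the points born by time $r$, with isolated vertices deleted. The types of the points born by time $r$ form a Poisson process of rate $r$.

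Veitch and Roy [8] define two notions of convergence.

- $W_t\to_{\rm GP}W$ means that $S_r(W_t)\to S_r(W)$ in distribution for every $r$.
- $W_t\to_{\rm GS}W$ means that, for every $k$, the first $k$ distinct graphs in the process $(S_r(W_t))_{r\ge0}$ converge jointly in distribution to those for $W$.

For a finite graph $G$ with vertices in $\mathbb N$ and $s>0$, let $W_{G,s}(x,y)$ be the indicator that $\lceil sx\rceil$ and $\lceil sy\rceil$ are adjacent. Changing $s$ only rescales time in the process $S_r(W_{G,s})$. Hence one may write $G(t)\to_{\rm GS}W$ without specifying $s$.

### The theorems

Janson [5] highlights three results. Our main concern is the graphon limit, which has the most involved proof, but we prove all three. Numbers cited from [5] refer to the arXiv version of February 2017.

**Theorem 1 (graphon limit).** Let $\gamma>1$. Suppose that $\mu_{ij}\le K(ij)^{-\gamma}$ and that, for almost every $(x,y)$,
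$$u^{2\gamma}\mu_{\lceil ux\rceil,\lceil uy\rceil}\to\kappa(x,y)\qquad(u\to\infty),$$
where $\kappa$ is not almost everywhere zero. Put $W=1-e^{-\kappa}$. Then almost surely, as $t\to\infty$,
$$W_{G(t),\,t^{1/(2\gamma)}}\to_{\rm GP}W\qquad\text{and}\qquad G(t)\to_{\rm GS}W.$$

Theorem 9.3 of [5] is the case $\mu_{ij}=2q_iq_j$ for $i\ne j$, with $q_i\sim ci^{-\gamma}$ and $c>0$. The limit is then the non-integrable graphon $W(x,y)=1-\exp(-2c^2(xy)^{-\gamma})$.

**Theorem 2 (power law).** Let $\gamma>1$, and suppose that $K^{-1}(ij)^{-\gamma}\le\mu_{ij}\le K(ij)^{-\gamma}$ for $i\neq j$. There is a constant $C$ such that almost surely, for all large $t$, the graph $G=G(t)$ satisfies
$$\frac{v_{\ge k}(G)}{v(G)}\le\frac Ck\quad(k\ge1),\qquad \frac{v_{\ge k}(G)}{v(G)}\ge\frac1{Ck}\quad\Bigl(1\le k\le \frac{v(G)}C\Bigr).$$
The same therefore holds for $G_m$ for all large $m$.

Theorem 9.2 of [5] is the case $\mu_{ij}=2q_iq_j$ with $q_i\asymp i^{-\gamma}$.

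The third theorem concerns the usual limits of dense graphs.

**Theorem 3 (all graph limits occur).**

(a) There is a matrix $\mu$ such that, almost surely, every graph limit is the limit of a subsequence of $(G_m)$.

(b) For every graph limit $\Gamma$ there is a matrix $\mu$ such that $G_m\to\Gamma$ almost surely.

Part (a) is the chameleon theorem [5, Theorem 8.6]. Part (b) answers [5, Problem 8.7].

### Previous proofs and what is new

The only earlier proofs of Janson's three theorems that I know are his own. Borgs, Chayes, Dhara and Sen [2] later found sampling limits for several related models. They sample at a rate normalized by the number of edges. Such limits are integrable [1], so their theorems do not give Theorem 1. Xie and Zhou [9] prove sharp degree asymptotics for a related model, but in an iterated limit that does not give the uniform range in Theorem 2.

The new contributions are the proofs below, the removal of the product assumption on $\mu$, and Theorem 3(b). No result of [5] is used.

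**Theorem 1.** Janson first proves two lemmas on almost sure convergence of conditional laws of sampled arrays. They use Chernoff bounds, an induction and an approximation of densities. He then proves tightness by a dyadic decomposition and a multiparameter Doob $L^p$ inequality, remarking that he did not find a really simple argument.

We need none of these steps. We condition on the sample points instead of on the graph. The edge probabilities then have a summable bound, so non-integrability causes no difficulty. One variance bound for the whole sample gives almost sure convergence. The general plan of combining an averaged limit with concentration is standard, and is also used in [2].

**Theorem 2.** Janson estimates individual degrees, using Chernoff bounds, fourth factorial moments and covariances, together with a separate strong law for $v(G(t))$. We only count edges in rectangles, and these counts are sums of independent indicators. We keep his device of separating odd and even vertices.

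**Theorem 3.** We keep Janson's use of large blow-ups and rapidly decreasing rates. Making single edges arrive in a prescribed order replaces his tuning of rates and observation times. That factorial rates eventually fill urns in order is known from Eriksson [4], who gives an exact criterion. We include the short proof of the case we need.

## 2. Proof of Theorem 1

For a finite graph $G$ and $\lambda>0$, define a random graph $B(G,\lambda)$ as follows. Replace each vertex by an independent $\mathrm{Poisson}(\lambda)$ number of copies, join copies of adjacent vertices, and delete isolated vertices. Regarding the points with types in $((i-1)/s,i/s]$ as the copies of $i$, we see that
$$S_r(W_{G,s})\overset{d}{=}B(G,r/s).\tag{1}$$
In particular, the labelling of $G$ does not matter.

Consider finite unlabelled graphs without isolated vertices, including the empty graph. Fix a family $\mathcal A$ of them that is *increasing*, meaning closed under taking supergraphs. Put
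$$f(G,\lambda)=\mathbb P\bigl(B(G,\lambda)\in\mathcal A\bigr).$$
This function is increasing in both $G$ and $\lambda$. An edge $e$ affects the sample only if both its endpoints receive a copy, so
$$0\le f(G+e,\lambda)-f(G,\lambda)\le\lambda^2.\tag{2}$$

**Claim.** Let $\lambda_n>0$ be deterministic, with $n\lambda_n\to r>0$. Then
$$X_n:=f\bigl(G(n^{2\gamma}),\lambda_n\bigr)\to\mathbb P\bigl(S_r(W)\in\mathcal A\bigr)\quad\text{almost surely.}$$

Steps 1 and 2 prove the Claim.

**Step 1: the mean.** Let $\eta_1<\eta_2<\cdots$ be a Poisson process of rate $r$, independent of the graph. Put $u_n=r/\lambda_n$, so that $u_n\sim n$. Define a graph $H_n$ on $\mathbb N$ by joining $a$ and $b$ when $\lceil u_n\eta_a\rceil$ and $\lceil u_n\eta_b\rceil$ are adjacent in $G(n^{2\gamma})$. Define $H_\infty$ by joining $a$ and $b$ independently with probability $W(\eta_a,\eta_b)$.

After isolated vertices are deleted, $H_n$ belongs to $\mathcal A$ with probability $\mathbb EX_n$, by (1), and $H_\infty$ has the law of $S_r(W)$.

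Condition on $\eta$ only. For almost every $\eta$ and all $a\ne b$, the hypotheses give
$$\mathbb P(ab\in H_n\mid\eta)=1-\exp\bigl(-n^{2\gamma}\mu_{\lceil u_n\eta_a\rceil,\lceil u_n\eta_b\rceil}\bigr)\to W(\eta_a,\eta_b).$$
These probabilities, and hence their limits, are at most $K'(\eta_a\eta_b)^{-\gamma}$, where $K'=K\sup_n(n/u_n)^{2\gamma}$.

Almost surely $\eta_a/a\to1/r$, so $\sum_a\eta_a^{-\gamma}<\infty$. For every $n\le\infty$, the conditional probability that $H_n$ has an edge with an endpoint greater than $L$ is therefore at most
$$K'\sum_{a\ge1}\eta_a^{-\gamma}\sum_{b>L}\eta_b^{-\gamma}.$$
This bound does not depend on $n$ and tends to $0$ as $L\to\infty$. In particular, $S_r(W)$ is almost surely finite.

For fixed $L$ and large $n$, the integers $\lceil u_n\eta_a\rceil$ with $a\le L$ are distinct. The edges of $H_n$ within $\{1,\dots,L\}$ are then conditionally independent, so their joint law converges to that for $H_\infty$. Letting $L\to\infty$, we see that the conditional law of $H_n$ converges to that of $H_\infty$ in total variation. Bounded convergence gives
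$$\mathbb EX_n\to\mathbb P\bigl(S_r(W)\in\mathcal A\bigr).$$

**Step 2: the variance.** The variable $X_n$ is a bounded function of the independent edge indicators $I_e$ of $G(n^{2\gamma})$. Let $p_e=\mathbb EI_e$, and reveal the indicators one at a time. By independence and (2), revealing $I_e$ changes the conditional expectation of $X_n$ by $(I_e-p_e)\Delta_e$, where $0\le\Delta_e\le\lambda_n^2$. These martingale increments are orthogonal, so
$$\operatorname{Var}X_n\le\lambda_n^4\sum_ep_e.$$

Put $\beta=\min(\gamma,5/4)>1$. Since $\min(1,x)\le x^{\beta/\gamma}$,
$$\sum_ep_e\le\sum_{i,j}\bigl(Kn^{2\gamma}(ij)^{-\gamma}\bigr)^{\beta/\gamma}=O(n^{2\beta})=O(n^{5/2}).$$
Thus $\operatorname{Var}X_n=O(n^{-3/2})$. The sum $\sum_n(X_n-\mathbb EX_n)^2$ has finite expectation, so $X_n-\mathbb EX_n\to0$ almost surely. This proves the Claim.

**Step 3: continuous time.** Put $s=t^{1/(2\gamma)}$. If $n\le s\le n+1$, monotonicity gives
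$$f\Bigl(G(n^{2\gamma}),\frac r{n+1}\Bigr)\le f\Bigl(G(t),\frac rs\Bigr)\le f\Bigl(G((n+1)^{2\gamma}),\frac rn\Bigr).$$
By the Claim, both outer terms converge almost surely to $\mathbb P(S_r(W)\in\mathcal A)$. Hence so does the middle term.

Every singleton $\{H\}$ is the difference of two increasing families: the supergraphs of $H$ and the proper supergraphs of $H$. There are countably many $H$. So, for almost every realization of $(G(t))_{t\ge0}$, the graphons $W_t:=W_{G(t),s}$ satisfy
$$\mathbb P\bigl(S_R(W_t)=H\bigr)\to\mathbb P\bigl(S_R(W)=H\bigr)\quad\text{for all }H\text{ and all }R\in\mathbb N.\tag{3}$$
Here the probability is over the sampling only. Fix such a realization. As the state space is countable, (3) is convergence in total variation.

**Step 4: all real $r$, and GS convergence.** This step is standard (see [8]), and we include it for completeness. Given $S_R$, the birth times of its vertices are i.i.d. uniform on $[0,R]$, whatever the graphon. Hence (3) implies that the whole path $(S_r(W_t))_{r\le R}$ converges in total variation. This gives GP convergence.

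The points born in the intervals $(j,j+1]$ span independent copies of $S_1(W)$. Since $W$ is not almost everywhere zero, almost surely infinitely many of these copies are nonempty. The limit path therefore has infinitely many jumps. So its first $k$ distinct graphs appear before time $R$ with probability tending to $1$ as $R\to\infty$. Convergence of the paths on each $[0,R]$ now gives GS convergence. ∎

## 3. Proof of Theorem 2

A sum $X$ of independent indicators satisfies $\mathbb Ee^{\theta X}\le\exp((e^\theta-1)\mathbb EX)$. Taking $\theta=\pm1$ gives the Chernoff bounds
$$\mathbb P(X\ge2M)\le e^{-M/8}\ \text{ if }\mathbb EX\le M,\qquad \mathbb P(X\le M/2)\le e^{-M/8}\ \text{ if }\mathbb EX\ge M.\tag{4}$$

Consider first $G(n^\gamma)$ for an integer $n$, and put $N_k=v_{\ge k}(G(n^\gamma))$. Let $e(I,J)$ count its edges with one end in $I$ and the other in $J$, each edge counted once. This is a sum of independent indicators.

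**Upper bound.** For $k\ge1$, take $I=\{i:i>n/k\}$ and $J=\{j:j>k/2\}$. We have $\sum_{i>x}i^{-\gamma}\le C_\gamma x^{1-\gamma}$ for all $x>0$. Therefore
$$\mathbb E\,e(I,J)\le KC_\gamma^2\,n^\gamma(n/k)^{1-\gamma}(k/2)^{1-\gamma}=An,$$
where $A$ depends only on $K$ and $\gamma$. By (4) and Borel–Cantelli, almost surely $e(I,J)\le2An$ for all large $n$ and all $k\le n^2$.

At most $n/k$ vertices lie outside $I$. A vertex of $I$ with degree at least $k$ has at least $k/2$ neighbours in $J$. Since an edge has two ends,
$$N_k\le\frac nk+\frac{2e(I,J)}{k/2}\le\frac{Dn}k,\qquad D:=1+8A.\tag{5}$$
In particular, the graph has $N_1\le Dn\le n^2$ vertices for large $n$. So $N_k=0$ for $k>n^2$, and (5) holds for all $k$.

**Lower bound.** Fix a positive integer $h$ with $4/h\le1-\exp(-8^{-\gamma}/K)$. For $1\le k\le n/h$, put $b=hk$ and $a=\lceil n/b\rceil$, so that $n\le ab\le2n$. Let $I$ consist of the first $a$ odd numbers and $J$ of the first $b$ even numbers.

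For $i\in I$ and $j\in J$, the product $ij$ is at most $4ab\le8n$. Each such pair is therefore an edge with probability at least $4/h$. Hence
$$\mathbb E\,e(I,J)\ge 4ab/h=4ak\ge4n/h.$$
By (4) and Borel–Cantelli, almost surely $e(I,J)\ge2ak$ for all large $n$ and all $k\le n/h$.

The vertices of $I$ with degree less than $k$ contribute at most $ak$ to $e(I,J)$ in total. Each other vertex of $I$ contributes at most $b$. So $2ak\le ak+bN_k$, which gives
$$N_k\ge\frac ah\ge\frac n{h^2k}\qquad(1\le k\le n/h).\tag{6}$$

**Conclusion.** Let $n$ be large and $n^\gamma\le t\le(n+1)^\gamma$. By monotonicity, (5) and (6),
$$v_{\ge k}(G(t))\le\frac{2Dn}k\quad(k\ge1),\qquad v_{\ge k}(G(t))\ge\frac n{h^2k}\quad(1\le k\le n/h).$$
The case $k=1$ gives $n/h^2\le v(G(t))\le2Dn$. Dividing proves the theorem with $C=2Dh^2$. ∎

## 4. Proof of Theorem 3

**Lemma.** Let $e_1,e_2,\dots$ be distinct pairs from a countable vertex set. Give $e_n$ rate $(n!)^{-2}$, and give all other pairs rate $0$. Let $E_n$ be the graph formed by $e_1,\dots,e_n$. Almost surely, from some point on, the process $(G_m)$ runs through exactly the graphs $E_N,E_{N+1},\dots$, for some random $N$.

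*Proof.* Let $T_n$ be the first arrival time of $e_n$. Then
$$\mathbb P(T_{n+1}\le T_n)=\frac1{1+(n+1)^2},$$
which is summable. So almost surely $T_n$ is eventually strictly increasing. Also $T_n\to\infty$, since every $G(t)$ is finite. Thus, for all large $n$, we have $G(t)=E_n$ on the nonempty interval $[T_n,T_{n+1})$. ∎

Graph limits are limits, in the cut distance $\delta_\square$, of finite graphs whose orders tend to infinity [6]. A *blow-up* of $H$ replaces every vertex by the same positive number of copies and joins copies of adjacent vertices. We use the following observation.

$(*)$ *If $F$ contains a blow-up of $H$ as an induced subgraph on at least $(1-\varepsilon)v(F)$ vertices, then $\delta_\square(F,H)\le2\varepsilon$.*

To see this, choose a uniform vertex of $F$. If it lies in the blow-up, pair it with its original in $H$. Otherwise pair it with an independent uniform vertex of $H$. This couples the uniform measures on the two vertex sets. Under the coupling, the adjacency functions differ on a set of measure at most $2\varepsilon$. The cut norm is at most the $L^1$ norm, so $(*)$ follows.

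**Proof of (a).** Let $H_1,H_2,\dots$ list every finite graph with at least one vertex, each infinitely often. Let $F_0$ be a single vertex $o$. Obtain $F_k$ from $F_{k-1}$ by adding a disjoint blow-up of $H_k$ with at least $k\,v(F_{k-1})$ vertices, and joining every new vertex to $o$.

By $(*)$, $\delta_\square(F_k,H_k)\le2/k$. So every finite graph is a limit point of $(F_k)$ in the cut distance. The set of limit points is closed, so it contains every graph limit. Also $v(F_k)\to\infty$.

List the edges of $F_1$, then the new edges of $F_2$, and so on. No $F_k$ with $k\ge1$ has an isolated vertex, so each is one of the graphs $E_n$. By the Lemma, almost surely all but finitely many $F_k$ occur, in order, among the $G_m$. ∎

**Proof of (b).** We use the sampling theorem of Lovász and Szegedy [7] (see [6, Chapters 10–11] for the cut distance form). Represent $\Gamma$ by a graphon $U$ on $[0,1]$. Take i.i.d. uniform $x_1,x_2,\dots$, and join $i,j\in\mathbb N$ independently with probability $U(x_i,x_j)$. The theorem says that the induced graphs $R_n$ on $\{1,\dots,n\}$ converge almost surely to $\Gamma$.

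Fix one realization for which they converge. Add a vertex $0$ adjacent to all others, and list the edges in increasing order of their larger endpoint. Consider an initial segment whose last edge has larger endpoint $n+1$, where $n\ge1$. It has vertex set $\{0,\dots,n+1\}$ and contains $R_n$ as an induced subgraph. By $(*)$, it is within cut distance $4/(n+2)$ of $R_n$.

The initial segments therefore converge to $\Gamma$. By the Lemma, $G_m\to\Gamma$ almost surely. ∎
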